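\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A short proof of the tail trichotomy for FIFO join the shortest queue networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a join the shortest queue network, each arriving job samples $D$ out of $N$ queues and enters the shortest of them. Suppose that service is FIFO and that service times have a power law tail with exponent $-\beta$. Bramson, Lu and Prabhakar [\emph{Ann. Appl. Probab.} \textbf{23} (2013) 1841--1878] proved, under their ansatz of asymptotic independence, that the limiting equilibrium queue length has a doubly exponential, exponential or power law tail, according as $\beta$ is above, at or below $D/(D-1)$.

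We give a short proof of their three theorems. Counting level crossings expresses the tail exactly in terms of a pure birth process. A submultiplicative inequality then reduces all three cases to negative moments of one sum of independent exponential variables, and these are estimated by convexity.
\end{abstract}

\section{Introduction}\label{sec1}

A \emph{join the shortest queue} (JSQ) network consists of $N$ single-server queues fed by a Poisson stream of jobs of rate $\alpha N$, where $0<\alpha<1$. Each job inspects $D\ge2$ distinct queues, chosen uniformly, and enters the one holding the fewest jobs; ties are broken uniformly. Every queue works first-in, first-out (FIFO), and served jobs leave the system. Service times are independent, with a common distribution $F$ of mean $1$. We write $\bar F=1-F$.

For exponential $F$, Vvedenskaya et al.~\cite{VDK} found that the equilibrium probability of a queue holding at least $k$ jobs tends to $\alpha^{(D^k-1)/(D-1)}$ as $N\to\infty$; see also Mitzenmacher~\cite{M}. For general $F$, stability is due to Foss--Chernova~\cite{FC}, and bounds uniform in $N$ are due to Bramson~\cite{B}. Bramson, Lu and Prabhakar~\cite{BLP1} proposed describing the limit by the stationary law of a single queue, the \emph{equilibrium environment}, whose definition is recalled in Section~\ref{sec2}. Their ansatz is the following.
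\begin{equation}\label{ansatz}
\parbox{0.82\textwidth}{There is exactly one equilibrium environment. As $N\to\infty$, the equilibrium law of any fixed number of queues converges to the law of independent copies of it.}
\end{equation}
They verified \eqref{ansatz} in \cite{BLP2} when $F$ has a decreasing hazard rate, and also when $\alpha$ is small.

Let $P_k$ be the probability of at least $k$ jobs under the equilibrium environment. The following three theorems are the main results of Bramson, Lu and Prabhakar~\cite{BLP3}, and our purpose is to give a simpler proof of them. In each, $D$, $\alpha$ and $F$ are as above and \eqref{ansatz} is assumed.

\begin{thm}\label{thm1}
Suppose that
\begin{equation}\label{tail}
\lim_{s\to\infty}\frac{\log\bar F(s)}{\log s}=-\beta,
\end{equation}
where $D/(D-1)<\beta\le\infty$. Then
\begin{equation}\label{dexp}
\lim_{k\to\infty}\frac1k\log_D\log(1/P_k)=q_D(\beta),
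\end{equation}
where $q_D(\infty)=1$. For finite $\beta$, the function $q_D(\beta)$ is continuous, takes values in $(0,1)$, and increases to $1$ exponentially fast as $\beta\to\infty$.
\end{thm}

The function $q_D$ is specified in \eqref{qdef}.

\begin{thm}\label{thm2}
If \eqref{tail} holds with $1<\beta<D/(D-1)$, then
\[
\lim_{k\to\infty}\frac{\log(1/P_k)}{\log k}=\frac{\beta-1}{1-(D-1)(\beta-1)}.
\]
\end{thm}

When $s^\beta\bar F(s)$ stays between two positive constants for large $s$, our proof gives a little more: it determines $P_k$ up to a constant factor.

\begin{thm}\label{thm3}
Suppose that, for some $0<c_1\le c_2<\infty$,
\begin{equation}\label{crit}
c_1\le\liminf_{s\to\infty}s^{D/(D-1)}\bar F(s)\le\limsup_{s\to\infty}s^{D/(D-1)}\bar F(s)\le c_2.
\end{equation}
Then
\[
0<r_D(c_2)\le\liminf_{k\to\infty}\frac1k\log(1/P_k)\le\limsup_{k\to\infty}\frac1k\log(1/P_k)\le s_D(c_1)<\infty,
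\]
where $r_D(c_2)\nearrow\infty$ as $c_2\searrow0$, and $s_D(c_1)\searrow0$ as $c_1\nearrow\infty$.
\end{thm}

Explicit choices of $r_D$ and $s_D$ appear in \eqref{rs}. As in \cite{BLP3}, $s_D$ also depends on $\alpha$, and the ansatz serves only to supply an equilibrium environment. The proofs apply to every such environment.

Most of the work in \cite{BLP3} goes into the upper bounds on $P_k$, which are obtained by following the queue through a whole busy cycle. This takes a supermartingale bound on return times, followed by a separate argument for each theorem: a sum over partitions of paths for the first; a truncation, a second supermartingale and an iteration scheme for the second; and another sum over partitions for the third.

We look only at the service currently in progress. In equilibrium, the law of the queue length at the start of a service is known exactly: its tail at $j\ge2$ is $P_j^D$. This is much smaller than $P_j$, so the contribution of services that start with a long queue can be absorbed into the quantity being estimated. What remains is a pure birth process started from a bounded level. The resulting estimate, Proposition~\ref{basic}, is the main new step, and it serves all three theorems.

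Several ingredients come from earlier work. The idea of obtaining lower bounds from one long service is from \cite{BLP3}, as are the form of the recursion in Section~\ref{sec3} and the inequality that is solved for $P_k$ in the proof of Proposition~\ref{low2}. The other closely related paper is Agarwal--Ramanan~\cite{AR}. For $F$ with a density, they characterize the invariant states of the hydrodynamic equations of \cite{AgR} by a recursive system of integral equations. Our Lemma~\ref{identity} is a solved, probabilistic form of that system. Their tail result is a doubly exponential upper bound for $\beta>D/(D-1)$; it does not include the matching lower bound or the other two cases. Crossing arguments are standard for queues with state-dependent arrival rates (see, e.g., Oz et al.~\cite{OAH}), and submultiplicative weights are a familiar device in renewal theory. No result from these papers is used in the proofs below.

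Section~\ref{sec2} defines the equilibrium environment and proves the basic estimate. Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} are deduced from it in Sections~\ref{sec3}, \ref{sec4} and~\ref{sec5}, with the lower bound on $P_k$ coming first each time.

\subsection*{Notation}
Throughout, $d=D-1$. The letters $c$ and $C$ stand for positive finite constants that may change from line to line. They never depend on the queue lengths $i,j,k$. We write $\wedge$ and $\vee$ for minimum and maximum.

\section{Equilibrium environments and the basic estimate}\label{sec2}

The state of a queue records the number of jobs present, together with the elapsed and residual service times of the job in service (both $0$ for an empty queue). Let $\mathcal H$ be a probability measure on such states. The \emph{cavity process} with environment $\mathcal H$ is a single FIFO queue with service distribution $F$, to which jobs are offered at Poisson rate $\alpha D$. At each offer, the queue is compared with $d$ fresh independent samples from $\mathcal H$. It receives the job if it is the shortest of the $D$, with ties broken uniformly. One calls $\mathcal H$ an \emph{equilibrium environment} if it is a stationary law for this process.

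Fix such an $\mathcal H$, and let $Z(t)$ and $S(t)$ be the queue length and residual service time of the stationary process. Thus $P_k=\Prob(Z(t)\ge k)$, $P_0=1$ and $P_k\searrow0$.

Ties can be broken by giving the $D$ competitors independent uniform labels in $[0,1]$ and preferring the largest. A queue with $k$ jobs and label $v$ beats one sample with probability $vP_k+(1-v)P_{k+1}$. The arrival rate at length $k$ is therefore
\[
\alpha_k=\alpha D\int_0^1\bigl(vP_k+(1-v)P_{k+1}\bigr)^d\,dv.
\]
Hence $\alpha_k$ is nonincreasing in $k$, and
\begin{gather}
\alpha P_k^d\le\alpha_k\le\alpha DP_k^d,\label{rate}\\
\alpha_k(P_k-P_{k+1})=\alpha\pi_k,\qquad\text{where }\pi_k=P_k^D-P_{k+1}^D.\label{flux}
\end{gather}
Note that $\sum_{k\ge0}\pi_k=1$. Also, every $P_k$ is positive. Indeed, if $P_k>0$, then $\alpha_k>0$, so the process spends a positive expected time above $k$, and $P_{k+1}>0$.

\subsection*{A formula for $P_k$}
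Let $\xi_1,\xi_2,\ldots$ be independent exponential variables of mean $1$. For $j\ge0$ and $k\ge1$, set
\[
T_{j,k}=\sum_{j\vee1\le i<k}\frac{\xi_i}{\alpha_i},\qquad T_k=T_{1,k},\qquad G(t)=\int_t^\infty\bar F(s)\,ds,
\]
with empty sums equal to $0$. Thus $T_{j,k}$ is the time a queue with no departures needs to grow from $j\vee1$ jobs to at least $k$ jobs. The function $G$ is convex and nonincreasing, with $G(0)=1$ and $G(t)\ge1-t$. By integration, \eqref{tail} implies that, as $t\to\infty$,
\begin{equation}\label{Gtail}
t^bG(t)\to0\quad\text{for }b<\beta-1,\qquad t^bG(t)\to\infty\quad\text{for }b>\beta-1.
\end{equation}

\begin{lem}\label{identity}
For every $k\ge1$,
\begin{equation}\label{id}
P_k=\alpha\sum_{j\ge0}\pi_j\,\E[G(T_{j,k})].
\end{equation}
\end{lem}

\begin{proof}
By \eqref{flux}, the expected number of jumps $j\to j+1$ of $Z$ in a time interval is $\alpha\pi_j$ times its length. The same holds for jumps $j+1\to j$, since the difference of the two counts is an increment of $\mathbf 1\{Z>j\}$, which has mean $0$ by stationarity. (If $F$ has an atom at $0$, simultaneous jumps are counted one at a time.)

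Each service that begins after time $0$ does so either at a jump $0\to1$, in which case we give it type $0$, or at a jump $j+1\to j$ with $j\ge1$, in which case we give it type $j$. So, for every $j\ge0$, services of type $j$ begin at mean rate $\alpha\pi_j$, with $j\vee1$ jobs present.

Given the past, the length of such a service has law $F$. Until the service ends, $Z$ follows a pure birth process with rates $\alpha_i$ that is independent of this length. The conditional probability that, $u$ time units after its start, the service is still in progress and $Z\ge k$ is thus $\bar F(u)\Prob(T_{j,k}\le u)$. Decomposing $\{Z(t)\ge k\}$ according to which service is in progress at time $t$ gives
\[
P_k=\Prob\bigl(Z(t)\ge k,\ S(0)>t\bigr)+\alpha\sum_{j\ge0}\pi_j\int_0^t\bar F(u)\,\Prob(T_{j,k}\le u)\,du.
\]
As $t\to\infty$, the first term tends to $0$ and the integral increases to $\E[G(T_{j,k})]$.
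\end{proof}

\subsection*{The basic estimate}

\begin{prop}\label{basic}
For every $k\ge1$,
\begin{equation}\label{L}
P_k\ge\alpha\,\E[G(T_k)].
\end{equation}
Suppose that $b>0$ and $\limsup_{t\to\infty}t^bG(t)<\infty$, and put $h_k=\E[(1+T_k)^{-b}]$. Then, for all $j,k\ge1$,
\begin{align}
P_k&\le Ch_k,\label{U}\\
P_k&\le\E[G(T_{j,k})]+CP_jh_k.\label{Uj}
\end{align}
\end{prop}

The refinement \eqref{Uj} is what will make $r_D$ depend on $F$ only through $c_2$.

\begin{proof}
Since $T_{j,k}\le T_k$, \eqref{L} follows from \eqref{id}.

For the upper bounds, choose $A\ge1$ with $G(t)\le A(1+t)^{-b}$ for all $t\ge0$. For $1\le i\le k$, the variables $T_i$ and $T_{i,k}$ are independent, and $1+T_k\le(1+T_i)(1+T_{i,k})$. Hence $h_k\ge h_i\,\E[(1+T_{i,k})^{-b}]$, and so
\begin{equation}\label{sub}
\E[G(T_{i,k})]\le Ah_k/h_i\qquad\text{for }1\le i\le k.
\end{equation}
Let $M_k=\max_{1\le i\le k}P_i/h_i$, which is finite. Then
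\[
P_i\,\E[G(T_{i,k})]\le AM_kh_k\qquad\text{for all }i\ge1.
\]
For $i\le k$ this follows from \eqref{sub}, and for $i>k$ from $P_i\le P_k\le M_kh_k$. Since $D\ge2$, we also have $\pi_i\le DP_i(P_i-P_{i+1})$.

Now split the sum in \eqref{id} at a level $j\ge1$. For $i<j$ use $T_{i,k}\ge T_{j,k}$, and for $i\ge j$ use the two bounds just obtained. The second part telescopes, and we get
\begin{equation}\label{absorb}
P_k\le\E[G(T_{j,k})]+ADP_jM_kh_k.
\end{equation}
Both \eqref{U} and \eqref{Uj} follow once $M_k$ is shown to be bounded. Fix $j$ with $ADP_j\le1/2$. For $k\ge j$, \eqref{sub} and \eqref{absorb} give
\[
P_k/h_k\le A/h_j+M_k/2.
\]
This also holds for $k<j$, because then $h_k\ge h_j$. Maximizing over $k\le n$ yields $M_n\le2A/h_j$ for every $n$.
\end{proof}

The queueing process plays no further role. From here on we use only Proposition~\ref{basic}, the bounds \eqref{rate}, the monotonicity of $\alpha_k$ and the fact that $P_k\searrow0$.

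\section{The case where $\beta>D/(D-1)$}\label{sec3}

Put $R_k=\log(1/P_k)$. We show that $R_k$ nearly satisfies a linear recursion, with weights
\[
w_i=\bigl((\beta-i)\vee0\bigr)\wedge1,\qquad i\ge1.
\]
For $\beta=\infty$, every weight is $1$. For finite $\beta$, let $\ell=\lceil\beta\rceil-1$. Then $w_i=1$ for $i<\ell$, $w_\ell\in(0,1]$ and $w_i=0$ for $i>\ell$, and the weights sum to $\beta-1$.

\begin{prop}\label{low1}
Suppose that \eqref{tail} holds with $1<\beta\le\infty$, and let $\theta>1$. Then
\[
R_k\le\theta d\sum_{i=1}^{k-1}w_iR_{k-i}+Ck^2\qquad\text{for all }k\ge1.
\]
\end{prop}

\begin{prop}\label{up1}
Let $1<\beta<\infty$ and $0<\theta<1$, and suppose that $t^bG(t)\to0$ for every $b<\beta-1$. Then
\[
R_k\ge\theta d\sum_{i=1}^{\ell}w_iR_{k-i}-C\qquad\text{for all }k>\ell.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\Phi_\beta(x)=d\sum_{i\ge1}w_ix^i$, and define $x_\beta>0$ and $q_D(\beta)$ by
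\begin{equation}\label{qdef}
\Phi_\beta(x_\beta)=1,\qquad q_D(\beta)=\log_D(1/x_\beta).
\end{equation}
Then $x_\infty=1/D$. For finite $\beta$ and $x>0$, $\Phi_\beta(x)$ is continuous and strictly increasing in both variables, and $\Phi_\beta(1/D)<1<d(\beta-1)=\Phi_\beta(1)$. So $x_\beta\in(1/D,1)$, and $q_D$ is continuous and increasing, with values in $(0,1)$. Since $\Phi_\beta(x)/x$ is nondecreasing in $x$,
\[
1/x_\beta\ge D\,\Phi_\beta(1/D)\ge D(1-D^{1-\ell}).
\]
Thus $1-q_D(\beta)=O(D^{-\beta})$ as $\beta\to\infty$. It remains to prove \eqref{dexp}.

Let $0<x<x_\beta$, and choose $\theta>1$ with $\theta\Phi_\beta(x)<1$. With $C$ as in Proposition~\ref{low1}, take $M$ so large that $\theta\Phi_\beta(x)M+Ck^2x^k\le M$ for all $k$. That proposition gives $R_k\le Mx^{-k}$ by induction on $k$. Letting $x\nearrow x_\beta$ shows that the upper limit in \eqref{dexp} is at most $q_D(\beta)$. This includes the case $\beta=\infty$.

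Next let $\beta$ be finite and $x_\beta<x<1$, and apply Proposition~\ref{up1} with $\theta=1/\Phi_\beta(x)$. The coefficients $\theta dw_i$ have sum $a=\theta\Phi_\beta(1)>1$. So $\tilde R_k=R_k-C/(a-1)$ satisfies
\[
\tilde R_k\ge\theta d\sum_{i=1}^{\ell}w_i\tilde R_{k-i}\qquad\text{for }k>\ell.
\]
Since $R_k\to\infty$, there are $\ell$ consecutive indices at which $\tilde R_k>0$, and hence at which $\tilde R_k\ge cx^{-k}$ for some $c>0$. Because $\theta\Phi_\beta(x)=1$, this bound passes by induction to all larger $k$. Letting $x\searrow x_\beta$ shows that the lower limit in \eqref{dexp} is at least $q_D(\beta)$. If \eqref{tail} holds with an infinite exponent, then Proposition~\ref{up1} applies for every finite $\beta$, so the lower limit is at least $\sup_{\beta<\infty}q_D(\beta)=1$.
\end{proof}

\subsection*{Demonstration of Proposition~\ref{low1}}

\begin{proof}
It suffices to consider large $k$. For $u>0$, we have $T_k\le ku$ whenever each summand of $T_k$ is at most $u$. Since $1-e^{-y}\ge(y\wedge1)/2$ for $y\ge0$, \eqref{L} gives
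\begin{equation}\label{box}
P_k\ge\alpha2^{-k}G(ku)\prod_{i=1}^{k-1}\bigl((\alpha_iu)\wedge1\bigr).
\end{equation}
If $\beta=\infty$, take $u=1/(2k)$. Then $G(ku)\ge1/2$, and the $i$th factor of the product is at least $\alpha P_i^d/(2k)$. Taking logarithms gives the claim.

If $\beta<\infty$, take $u=1/\alpha_{k-\ell}\ge1/D$, so that the factors with $i\le k-\ell$ equal $1$. Put $b=\ell-1+\theta w_\ell$, which exceeds $\beta-1$. By \eqref{Gtail}, $G(ku)\ge(ku)^{-b}$ for large $k$, and \eqref{box} yields
\[
P_k\ge\alpha2^{-k}k^{-b}\,\alpha_{k-\ell}^{\theta w_\ell}\prod_{i=1}^{\ell-1}\alpha_{k-i}.
\]
Insert $\alpha_i\ge\alpha P_i^d$, take logarithms and use $R_i\le\theta R_i$.
\end{proof}

\subsection*{Demonstration of Proposition~\ref{up1}}

\begin{proof}
Apply \eqref{U} with $b=\theta(\beta-1)=\sum_{i=1}^\ell\theta w_i$. Since $T_k\ge\xi_{k-i}/\alpha_{k-i}$ for each $i\le\ell$,
\[
P_k\le C\,\E[T_k^{-b}]\le C\,\E\biggl[\,\prod_{i=1}^{\ell}\Bigl(\frac{\alpha_{k-i}}{\xi_{k-i}}\Bigr)^{\theta w_i}\biggr]
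=C\prod_{i=1}^{\ell}\Gamma(1-\theta w_i)\,\alpha_{k-i}^{\theta w_i}.
\]
The gamma factors are finite because $\theta w_i<1$. Insert $\alpha_i\le DP_i^d$ and take logarithms.
\end{proof}

\section{The case where $\beta\in(1,D/(D-1))$}\label{sec4}

The two bounds needed here are as follows.

\begin{prop}\label{low2}
If $0<b<1/d$ and $\liminf_{t\to\infty}t^bG(t)>0$, then $P_k\ge ck^{-b/(1-bd)}$ for all $k\ge1$.
\end{prop}

\begin{prop}\label{up2}
If $0<b<1/d$ and $\limsup_{t\to\infty}t^bG(t)<\infty$, then $P_k\le Ck^{-b/(1-bd)}$ for all $k\ge1$.
\end{prop}

In view of \eqref{Gtail}, Theorem~\ref{thm2} is obtained by letting $b\searrow\beta-1$ in the first proposition and $b\nearrow\beta-1$ in the second.

Both propositions, and those of Section~\ref{sec5}, rest on the next lemma. It lets us replace $T_k$ by its mean
\[
t_k=\sum_{i=1}^{k-1}\frac1{\alpha_i}
\]
when $b\le1$. Note that $t_k\ge(k-1)/D\to\infty$.

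\begin{lem}\label{mean}
For $0<b\le1$,
\begin{align}
\liminf_{k\to\infty}t_k^bP_k&\ge\alpha\liminf_{t\to\infty}t^bG(t),\label{meanL}\\
\limsup_{k\to\infty}t_k^bP_{k+1}&\le2^b\limsup_{t\to\infty}t^bG(t).\label{meanU}
\end{align}
\end{lem}

\begin{proof}
By \eqref{L} and Jensen's inequality, $P_k\ge\alpha G(t_k)$. This gives \eqref{meanL}.

For \eqref{meanU}, we may assume that $a=\limsup_{t\to\infty}t^bG(t)$ is finite. Since $\E[1/\xi_i]=\infty$, we average neighbors. The variable $\zeta_i=(\xi_i+\xi_{i+1})/2$ has density $4ye^{-2y}$, so $\E[1/\zeta_i]=2$ and hence $\E[\zeta_i^{-b}]\le2^b$. As $1/\alpha_i$ is nondecreasing,
\[
T_{j,k+1}\ge\sum_{i=j}^{k-1}\frac{\zeta_i}{\alpha_i}\qquad\text{for }1\le j<k.
\]
The right-hand side is a convex combination of the identically distributed variables $(t_k-t_j)\zeta_i$. Therefore
\[
\E[\varphi(T_{j,k+1})]\le\E\bigl[\varphi\bigl((t_k-t_j)\zeta_1\bigr)\bigr]
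\]
for every convex nonincreasing $\varphi\ge0$. The choice $\varphi(t)=(1+t)^{-b}$, $j=1$ gives $h_{k+1}\le2^bt_k^{-b}$. The choice $\varphi=G$, together with \eqref{Uj}, then gives
\[
t_k^bP_{k+1}\le t_k^b\,\E\bigl[G\bigl((t_k-t_j)\zeta_1\bigr)\bigr]+CP_j.
\]
We have $u^bG(u\zeta_1)\le C\zeta_1^{-b}$ for all $u>0$, so Fatou's lemma shows that
\[
\limsup_{u\to\infty}u^b\,\E[G(u\zeta_1)]\le a\,\E[\zeta_1^{-b}]\le2^ba.
\]
For fixed $j$, $(t_k-t_j)/t_k\to1$, and so $\limsup_kt_k^bP_{k+1}\le2^ba+CP_j$. Now let $j\to\infty$.
\end{proof}

\subsection*{Demonstration of Proposition~\ref{low2}}

\begin{proof}
We have $t_k\le k/\alpha_k\le k/(\alpha P_k^d)$. So \eqref{meanL} gives $P_k\ge c(P_k^d/k)^b$ for large $k$. Since $bd<1$, solving for $P_k$ proves the claim.
\end{proof}

\subsection*{Demonstration of Proposition~\ref{up2}}

\begin{proof}
Put $\kappa=1-bd>0$. By \eqref{meanU}, $P_{k+1}\le Ct_k^{-b}$ for large $k$. By \eqref{rate}, it follows that
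\[
t_{k+2}\ge t_k+1/\alpha_{k+1}\ge t_k(1+ct_k^{-\kappa}).
\]
Raising this to the power $\kappa$ and using $t_k\to\infty$, we find $t_{k+2}^\kappa\ge t_k^\kappa+c\kappa-o(1)$. Hence $t_k^\kappa\ge ck$ for large $k$, and $P_{k+1}\le Ck^{-b/\kappa}$.
\end{proof}

\section{The case where $\beta=D/(D-1)$}\label{sec5}

Define
\begin{equation}\label{rs}
s_D(c_1)=\frac1d\log\Bigl(1+\frac1{\alpha^D(dc_1)^d}\Bigr),\qquad
r_D(c_2)=\frac1{2d}\log\Bigl(1+\frac1{2D(dc_2)^d}\Bigr).
\end{equation}
These functions are positive, finite and decreasing, and they have the limits required in Theorem~\ref{thm3}. The theorem therefore amounts to the next two propositions.

\begin{prop}\label{low3}
Under \eqref{crit}, $\limsup_{k\to\infty}k^{-1}\log(1/P_k)\le s_D(c_1)$.
\end{prop}

\begin{prop}\label{up3}
Under \eqref{crit}, $\liminf_{k\to\infty}k^{-1}\log(1/P_k)\ge r_D(c_2)$.
\end{prop}

Both follow from Lemma~\ref{mean} with $b=1/d$, since integrating \eqref{crit} gives
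\[
dc_1\le\liminf_{t\to\infty}t^{1/d}G(t)\le\limsup_{t\to\infty}t^{1/d}G(t)\le dc_2.
\]

\subsection*{Demonstration of Proposition~\ref{low3}}

\begin{proof}
By \eqref{meanL} and \eqref{rate}, $\liminf_kt_k\alpha_k\ge\alpha^D(dc_1)^d$. Since
\[
\frac{t_{k+1}}{t_k}=1+\frac1{t_k\alpha_k},
\]
it follows that $\limsup_kk^{-1}\log t_k\le d\,s_D(c_1)$. By \eqref{meanL} again, $P_k\ge ct_k^{-1/d}$ for large $k$, which gives the claim.
\end{proof}

\subsection*{Demonstration of Proposition~\ref{up3}}

\begin{proof}
By \eqref{meanU} and \eqref{rate}, $\limsup_kt_k\alpha_{k+1}\le2D(dc_2)^d$. Since
\[
\frac{t_{k+2}}{t_k}\ge1+\frac1{t_k\alpha_{k+1}},
\]
it follows that $\liminf_kk^{-1}\log t_k\ge d\,r_D(c_2)$. By \eqref{meanU} again, $P_{k+1}\le Ct_k^{-1/d}$ for large $k$, which gives the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
Agarwal, P. and Ramanan, K. (2020). Invariant states of hydrodynamic limits of randomized load balancing networks. arXiv:2008.08510.

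\bibitem{AgR}
Aghajani, R. and Ramanan, K. (2017). The hydrodynamic limit of a randomized load balancing network. arXiv:1707.02005.

\bibitem{B}
Bramson, M. (2011). Stability of join the shortest queue networks. \emph{Ann. Appl. Probab.} \textbf{21} 1568--1625.

\bibitem{BLP1}
Bramson, M., Lu, Y. and Prabhakar, B. (2010). Randomized load balancing with general service time distributions. In \emph{Proc. ACM SIGMETRICS} 275--286.

\bibitem{BLP2}
Bramson, M., Lu, Y. and Prabhakar, B. (2012). Asymptotic independence of queues under randomized load balancing. \emph{Queueing Syst.} \textbf{71} 247--292.

\bibitem{BLP3}
Bramson, M., Lu, Y. and Prabhakar, B. (2013). Decay of tails at equilibrium for FIFO join the shortest queue networks. \emph{Ann. Appl. Probab.} \textbf{23} 1841--1878. arXiv:1106.4582.

\bibitem{FC}
Foss, S. and Chernova, N. (1998). On the stability of a partially accessible multi-station queue with state-dependent routing. \emph{Queueing Syst.} \textbf{29} 55--73.

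\bibitem{M}
Mitzenmacher, M. (2001). The power of two choices in randomized load balancing. \emph{IEEE Trans. Parallel Distrib. Syst.} \textbf{12} 1094--1104.

\bibitem{OAH}
Oz, B., Adan, I. and Haviv, M. (2015). A rate balance principle and its application to queueing models. arXiv:1510.02779.

\bibitem{VDK}
Vvedenskaya, N. D., Dobrushin, R. L. and Karpelevich, F. I. (1996). Queueing system with selection of the shortest of two queues: An asymptotic approach. \emph{Probl. Inf. Transm.} \textbf{32} 15--29.

\end{thebibliography}

\end{document}
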